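# Boundedness and Zero Isolation for Polynomially Ambiguous Weighted Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two questions about a weighted automaton over the nonnegative rationals: 1) do its values have an upper bound? 2) do they have a positive lower bound? Both are undecidable in general. Czerwiński, Lefaucheux, Mazowiecki, Purser and Whiteland (LICS 2022) left both open for polynomially ambiguous automata.

We settle the two questions. The second is undecidable, already for linearly ambiguous automata that consist of a fixed number of independent registers. The same reduction gives undecidability of universal coverability in orthant vector addition systems, of boundedness for copyless linear min-plus register automata, and of the big-O problem for polynomially ambiguous automata. The first question is decidable in polynomial time. In fact, the values grow either exponentially or as $\Theta(n^k)$, for an integer $k$ computable in polynomial time.

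## 1 Introduction

A weighted automaton over the nonnegative rationals is a finite automaton whose transitions carry weights. Weights are multiplied along a run, and the value of a word is the sum over its accepting runs. The model contains probabilistic automata and inherits their many undecidable problems.

A standard remedy is to limit the *ambiguity*, which is the number of accepting runs on a word. Polynomially ambiguous automata form the largest of the usual restricted classes. They contain the copyless linear cost register automata (CRAs). These in turn contain the *independent* CRAs, which have no control states and whose registers never interact.

**Boundedness Problems.** Comparing all values of an automaton with a given threshold is undecidable even for linear ambiguity [6]. The following two problems ask only whether some threshold works. The first is *Boundedness*.

> **Input:** A weighted automaton $\mathcal A$.
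> **Question:** Is there $c\in\mathbb N$ with $\mathcal A(w)\le c$ for all words $w$?

The second is *Zero Isolation*.

> **Input:** A weighted automaton $\mathcal A$.
> **Question:** Is there $c>0$ with $\mathcal A(w)\ge c$ for all words $w$?

Both are instances of the *big-O* problem, which asks, for two automata, whether there is $c$ with $\mathcal A(w)\le c\cdot\mathcal B(w)$ for all $w$. We also consider *min-plus boundedness*, which is the first question for min-plus automata with integer weights.

Czerwiński et al. [5] proved that boundedness of copyless linear CRAs is in polynomial time. They characterized it by simple patterns and conjectured that the characterization holds for all polynomially ambiguous automata. They reduced zero isolation of independent CRAs to *universal coverability* in orthant vector addition systems (OVASs). They solved that problem in dimension three, assuming Schanuel's conjecture when the vectors are not rational. Higher dimensions and the larger classes of automata were left open. Chistikov, Kiefer, Murawski and Purser [4] left open the big-O problem for polynomially ambiguous automata.

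**Our Results.** We show that universal coverability is undecidable for integer OVASs of some fixed dimension (Section 3). So are zero isolation and min-plus boundedness for independent CRAs, and the big-O problem for linearly ambiguous automata. Once control states are allowed, zero isolation and min-plus boundedness are $\Sigma^0_2$-complete.

The reduction builds on the proof by Almagor, Boker, Hofman and Totzke [1] that initial-value universality of one-counter nets is undecidable. There, a claimed run of a two-counter machine is inspected by one-sided checkers, some counting along with the machine and some counting in the opposite direction. A finite credit, passed on from check to check, limits the length of the simulation and absorbs the penalties. That credit is held in the counter of the net, so a single run makes many guesses and the ambiguity is exponential. We store the credit in the data being checked. Each run then performs only one check.

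We next prove the conjectured characterization of boundedness for polynomially ambiguous automata, and determine their exact order of growth (Section 4). Table 1 gives the resulting picture.

| | Boundedness | Zero isolation | Min-plus boundedness |
|---|---|---|---|
| Independent CRA, 3 registers | P [5] | Decidable under Schanuel's conjecture [5] | EXPTIME [5] |
| Independent CRA | P [5] | **Undecidable** (Thm. 8) | **Undecidable** (Thm. 8) |
| Copyless linear CRA | P [5] | **$\Sigma^0_2$-complete** (Thm. 10) | **$\Sigma^0_2$-complete** (Thm. 10) |
| Polynomially ambiguous | **P** (Thm. 15) | **$\Sigma^0_2$-complete** (Thm. 10) | **$\Sigma^0_2$-complete** (Thm. 10) |

*Table 1. The status of the three problems. New results are in bold.*

**Related work.** Without a bound on ambiguity, zero isolation is undecidable by the value-1 theorem of Gimbert and Oualhadj [9]. Boundedness is undecidable too, and so is zero isolation for copyless CRAs with nonlinear updates [5]. Min-plus boundedness is undecidable in general [2, 3]. The question for copyless CRAs was raised in [3], and Draghici, Piórkowski and Ryzhikov [8] proved decidability for copyless linear CRAs with two registers.

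The checking technique of [1] goes back to [2, 7]. The correspondence between independent CRAs and OVASs is due to [5], where coverability from a *given* point is shown undecidable. Our simulation has to tolerate errors because it can use only strict inequalities. Henzinger and Raskin [10] gave error-tolerant simulations of counter machines for timed and hybrid systems.

The patterns in Section 4 are weighted versions of those that Weber and Seidl [16] used for the degree of ambiguity. See [11] for the corresponding result on nonnegative integer matrices. The use of Simon's factorization forests [14] for boundedness follows [5], whose argument depends on the shape of copyless automata.

Two longer proofs are given in the Appendix.

## 2 Preliminaries

We write $\|\cdot\|$ for the maximum norm, $v[i]$ for the $i$-th entry of a vector $v$, and $\mathbf 1$ for the all-ones vector.

**Weighted Automata.** A *weighted automaton* $\mathcal A$ has a finite set $Q$ of states, a finite alphabet $\Sigma$, and a set of transitions contained in $Q\times\Sigma\times Q$. Each transition has a positive rational weight. Each state has an initial and a final weight in $\mathbb Q_{\ge0}$. Numbers are written in binary.

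The weight of a path is the product of the weights of its transitions. A *cycle* is a nonempty path that ends where it starts. It is *simple* if no other repetition of states occurs. An *accepting run* is a path from a state of nonzero initial weight to a state of nonzero final weight, and its value is its weight times these two numbers. The value $\mathcal A(w)$ is the sum of the values of the accepting runs on $w$.

The automaton is *unambiguous*, *linearly ambiguous* or *polynomially ambiguous* if the number of accepting runs on $w$ is bounded by $1$, by a linear function of $|w|$, or by a polynomial in $|w|$, respectively. *Min-plus automata* are defined likewise over $(\mathbb Z\cup\{\infty\},\min,+)$.

**Cost Register Automata.** An *independent CRA* has registers $X_1,\dots,X_d$ with given initial values. Each letter updates each register by $X_i\leftarrow\alpha X_i+\beta$, where $\alpha,\beta\ge0$ depend on the letter and on $i$. The output is a fixed nonnegative linear combination of the registers. In the min-plus version, updates have the form $X_i\leftarrow\min(X_i+\alpha,\beta)$ and the output is a minimum.

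A *copyless linear CRA* also has a deterministic finite control, on which the updates and the output coefficients may depend. It allows any affine updates in which each register is read at most once per step. Such CRAs translate to linearly ambiguous automata [3, Remark 4].

**Orthant Vector Addition Systems.** An integer *OVAS* of dimension $d$ is a finite family of *actions* $(v,G)$, with $v\in\mathbb Z^d$ and a *guard* $G\subseteq\{1,\dots,d\}$. The action is enabled at a point of $\mathbb R^d$ if the coordinates in $G$ are nonnegative there, and it adds $v$ to the point. In the terminology of [5], $v$ is available in the orthants on which these coordinates are nonnegative. *Universal coverability* asks whether a nonnegative point can be reached from every point.

Let $\pi=(v_1,G_1)\cdots(v_n,G_n)$ be any sequence of actions, and put $S_j=v_1+\dots+v_j$, with $S_0=0$. The *checks* of $\pi$ are the numbers
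$$S_{j-1}[i]\quad(1\le j\le n,\ i\in G_j)\qquad\text{and}\qquad S_n[i]\quad(1\le i\le d),$$
counted with multiplicity. We call the least of them $\operatorname{margin}(\pi)$. Thus $\pi$ leads from $-N\cdot\mathbf 1$ to a nonnegative point exactly when $\operatorname{margin}(\pi)\ge N$. Raising the starting point never disables an action, so universal coverability holds exactly when the margins are unbounded above.

**Two-Counter Machines.** A *two-counter machine* $\mathcal M$ has counters $x,y$ and finitely many locations, numbered from $1$. A configuration is a vector $\gamma\in\mathbb N^3$ listing the location and the two counter values.

We present the program as a finite set of *rules* $r=(\ell,\mathit{test},\Delta)$. Here $\ell$ is a location, $\Delta\in\mathbb Z^3$, and the test is one of $\mathit{true}$, $x=0$, $x>0$, $y=0$, $y>0$. The rule *applies* to a configuration $\gamma$ at location $\ell$ that passes the test, and it yields the configuration $\gamma+\Delta$. A rule that decrements a counter tests that it is positive. No rule applies at the location $\mathit{halt}$, and at most one applies to any other configuration. On input $n_0$ the machine therefore has a unique run $\gamma_0,\gamma_1,\dots$ from $\gamma_0=(1,n_0,0)$.

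We use two standard consequences of Minsky's simulation of Turing machines [12].

- There is a fixed machine whose halting problem, given $n_0$, is $\Sigma^0_1$-complete.
- It is $\Sigma^0_2$-complete whether the run of a given machine visits a given location only finitely often. To see this, enumerate a recursively enumerable set and visit the location once per new element. Finiteness of such sets is $\Sigma^0_2$-complete [13].

## 3 Undecidability

Fix a machine $\mathcal M$ and an input $n_0$. We construct an OVAS whose margins are unbounded if $\mathcal M$ halts, and are never positive otherwise.

There are two obstacles. The first is that every check must succeed by a large amount, so we cannot test an equality. We write configurations in multiples of a large unit $u$ and let the simulation cheat. Every cheat is paid for from a credit that starts below $u/2$. Hence the accumulated error never changes the outcome of a test.

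The second obstacle is that there are no control states. We keep two copies of the data and one switch. The sign of the switch says which copy may be rewritten, and the switch moves only when the new copy has been checked against the old one.

### 3.1 Records and Credit

**Definition 1 (Records).** A *record* is a vector $z=(p,x,y,b)\in\mathbb Z^4$. We call $b$ its *credit* and write $\bar z=(p,x,y)$. Given a *unit* $u\in\mathbb Z$, the record *describes* a configuration $\gamma$ if
$$\|\bar z-u\gamma\|+b<u/2 .$$

We use three kinds of conditions on a unit $u$ and records $z=(p,x,y,b)$ and $z'=(p',x',y',b')$.

- $\mathrm{Start}(u,z)$ states that $z$ describes $\gamma_0$.
- $\mathrm{At}_\ell(u,z)$ states that $b>0$ and $|p-u\ell|<u/2$.
- For a rule $r=(\ell,\mathit{test},\Delta)$, the condition $\mathrm{Step}_r(u,z,z')$ is the conjunction of:
  1. $\mathrm{At}_\ell(u,z)$;
  2. $x<u/2$ if the test is $x=0$, and $x>u/2$ if the test is $x>0$, and likewise for $y$;
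  3. $\|\bar z'-\bar z-u\Delta\|<b-b'$.

Each condition is a finite conjunction of inequalities $f>0$, where $f$ is a linear form with integer coefficients and no constant term. For example, item 3 gives two inequalities per entry, one against cheating upwards and one against cheating downwards. These play the roles of the direct and opposite checkers of [1].

**Lemma 2.** *Suppose that $z$ describes the configuration $\gamma$.*

1. *If $\mathrm{At}_\ell(u,z)$ holds, then $\gamma$ is at location $\ell$.*
2. *If $\mathrm{Step}_r(u,z,z')$ holds for $r=(\ell,\mathit{test},\Delta)$, then $r$ applies to $\gamma$ and $z'$ describes $\gamma+\Delta$.*

*Proof.* Write $\gamma=(\ell_0,i,j)$. In both parts $b>0$, so $u>0$ and $\|\bar z-u\gamma\|<u/2$. Hence $u|\ell_0-\ell|\le|u\ell_0-p|+|p-u\ell|<u$, which gives $\ell_0=\ell$.

If $x<u/2$, then $ui<x+u/2<u$, so $i=0$. If $x>u/2$, then $ui>x-u/2>0$, so $i>0$. The same holds for $y$, and thus $r$ applies to $\gamma$. Finally,
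$$\|\bar z'-u(\gamma+\Delta)\|+b'\ \le\ \|\bar z-u\gamma\|+\|\bar z'-\bar z-u\Delta\|+b'\ <\ \|\bar z-u\gamma\|+b\ <\ u/2.\qquad\blacksquare$$

Conversely, a simulation without cheats needs only one unit of credit per step. The following is checked by substitution.

**Observation 3.** *Let $\gamma_0,\dots,\gamma_T$ be a prefix of the run that uses the rules $r_1,\dots,r_T$ and ends at location $\ell$. Put $u=2T+3$ and $z_t=(u\gamma_t,\ T+1-t)$. Then $\mathrm{Start}(u,z_0)$ and $\mathrm{At}_\ell(u,z_T)$ hold, and $\mathrm{Step}_{r_t}(u,z_{t-1},z_t)$ holds for $1\le t\le T$.*

### 3.2 Universal Coverability

We first define an auxiliary system on ten integer variables: a unit $u$, two records $z$ and $z'$, and a switch $s$. Intuitively, $z$ is the current record while $s>0$, and $z'$ is the current record while $s<0$. The system has the following *moves*, of which the first three serve to get it started.

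| Move | Guard | Effect |
|---|---|---|
| $\mathsf{drain}$ | none | subtract $1$ from both $b$ and $b'$ |
| $\mathsf{grow}$ | $b<0$ and $b'<0$ | add $1$ to $u$ |
| $\mathsf{open}$ | $b<0$ | add $1$ to $s$ |
| $\mathsf{edit}$ (eight moves) | $s<0$ | add $\pm1$ to one entry of $z$ |
| $\mathsf{edit}'$ (eight moves) | $s>0$ | add $\pm1$ to one entry of $z'$ |
| $\mathsf{start}$ | $\mathrm{Start}(u,z')$ | subtract $1$ from $s$ |
| $\mathsf{down}_r$, for each rule $r$ | $\mathrm{Step}_r(u,z,z')$ | subtract $1$ from $s$ |
| $\mathsf{up}_r$, for each rule $r$ | $\mathrm{Step}_r(u,z',z)$ | add $1$ to $s$ |

No move changes a variable that occurs in its own guard. A *play* is a sequence of moves that starts with all variables equal to $0$ and respects the guards. There are two *targets*:
$$s>0\ \wedge\ \mathrm{At}_{\mathit{halt}}(u,z)\qquad\text{and}\qquad s<0\ \wedge\ \mathrm{At}_{\mathit{halt}}(u,z').$$

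Every prefix $\gamma_0,\dots,\gamma_T$ of the run has an *honest play*, built from the records of Observation 3.

- Apply $\mathsf{drain}$ once, $\mathsf{grow}$ $2T+3$ times, and $\mathsf{open}$ once. Now $s=1$.
- Edit $z'$ until it equals $z_0$, and apply $\mathsf{start}$ twice. Now $s=-1$.
- Proceed for $t=1,\dots,T$. If $t$ is odd, edit $z$ until it equals $z_t$ and apply $\mathsf{up}_{r_t}$ twice. If $t$ is even, edit $z'$ until it equals $z_t$ and apply $\mathsf{down}_{r_t}$ twice.

By Observation 3, all guards are respected.

**Lemma 4.** *The machine $\mathcal M$ halts if and only if some play reaches a target.*

*Proof.* $\Rightarrow$: The honest play of the halting run ends either with $s=1$ and $z=z_T$, or with $s=-1$ and $z'=z_T$. In both cases it has reached a target.

$\Leftarrow$: Call a record *sound* if its credit is at most $0$, or if it describes a configuration of the run of $\mathcal M$ with respect to the current unit. We claim that every play maintains the invariant
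$$s\ge0\ \Rightarrow\ z\text{ is sound},\qquad\qquad s\le0\ \Rightarrow\ z'\text{ is sound}.$$
Initially both credits are $0$, so the invariant holds. We consider the moves in turn.

1. $\mathsf{drain}$ only lowers credits, which preserves soundness.
2. After $\mathsf{grow}$ both credits are negative, so both records are sound.
3. An edit changes only a record about which the invariant claims nothing.
4. $\mathsf{open}$ and $\mathsf{up}_r$ only increase $s$. This preserves the second implication, so it suffices to show that $z$ is sound. For $\mathsf{open}$ this follows from the guard. For $\mathsf{up}_r$, if $s\ge0$ before the move, it follows from the invariant. Otherwise $z'$ is sound, and it has positive credit by the guard. So $z'$ describes a configuration of the run, and by Lemma 2 the record $z$ describes the next one.
5. $\mathsf{start}$ and $\mathsf{down}_r$ only decrease $s$, so it suffices to show that $z'$ is sound. For $\mathsf{start}$ this follows from the guard. The case of $\mathsf{down}_r$ is symmetric to that of $\mathsf{up}_r$.

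At a target, the invariant gives a sound record that satisfies $\mathrm{At}_{\mathit{halt}}$. Its credit is positive, so it describes a configuration of the run. By Lemma 2 that configuration is at location $\mathit{halt}$. $\blacksquare$

We now give each inequality a coordinate of its own. List the inequalities occurring in the guards and targets, with repetitions, as $f_1>0,\dots,f_d>0$. The input $n_0$ affects only the coefficients in $\mathrm{Start}$, so $d$ depends only on $\mathcal M$. The OVAS $\mathcal V$ has dimension $d$ and the following actions.

- A move that adds $e\in\mathbb Z^{10}$ to the variables gives an action with vector $(f_1(e),\dots,f_d(e))$. Its guard consists of the indices of the inequalities in the guard of the move.
- Each target gives an $\mathsf{exit}$ action with vector $\mathbf 1$. Its guard consists of the indices of the inequalities of that target.

We identify moves with their actions. If the first $j$ actions of a sequence are moves with total effect $\xi\in\mathbb Z^{10}$, then $S_j[i]=f_i(\xi)$ by linearity. So a sequence of moves is a play exactly when all checks arising from its guards are at least $1$.

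Let $\pi^{(N)}$ be obtained from $\pi$ by repeating each action $N$ times in place.

**Observation 5.** *If $\operatorname{margin}(\pi)\ge1$, then $\operatorname{margin}(\pi^{(N)})\ge N$ for all $N\ge1$.*

Indeed, every action $(v,G)$ has $v[i]\ge0$ for $i\in G$: this entry is $0$ for a move and $1$ for an exit. The checks of $\pi^{(N)}$ have the form $NS_{j-1}[i]+k\,v_j[i]$ with $i\in G_j$ and $0\le k<N$, or the form $NS_n[i]$. All of these are at least $N$.

**Lemma 6.** *The machine $\mathcal M$ halts if and only if some sequence of actions of $\mathcal V$ has margin at least $1$.*

*Proof.* $\Rightarrow$: Take a play that reaches a target. Append the corresponding $\mathsf{exit}$ until all coordinates of the sum are positive. All checks of this sequence are at least $1$.

$\Leftarrow$: Let $\operatorname{margin}(\pi)\ge1$. The longest prefix of $\pi$ without an exit is a play. It is not all of $\pi$, because both $s$ and $-s$ occur among the forms $f_i$, and the two corresponding final checks could not both be positive. So an exit follows. Its guard shows that the play has reached a target, and Lemma 4 applies. $\blacksquare$

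**Theorem 7.** *Universal coverability for integer OVASs is $\Sigma^0_1$-complete, and hence undecidable. This holds already in some fixed dimension.*

*Proof.* By Lemma 6 and Observation 5, the margins of $\mathcal V$ are unbounded exactly when $\mathcal M$ halts on $n_0$. Taking a fixed machine with a $\Sigma^0_1$-complete halting problem fixes the dimension.

For membership, take any integer OVAS whose entries have absolute value at most $W$. If some $\pi$ has margin at least $W+1$, then $\pi^{(N)}$ has margin at least $N(W+1)-NW=N$. So universal coverability is equivalent to the existence of such a $\pi$. $\blacksquare$

### 3.3 Zero Isolation

Following [5], we let an independent CRA read sequences of actions backwards. We write $\pi^R$ for the reverse of $\pi$. The CRA $\mathcal A$ has the actions of $\mathcal V$ as its letters, and registers $X_1,\dots,X_d$ that are initially $1$. The letter $(v,G)$ performs
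$$X_i\leftarrow\begin{cases}2^{-v[i]}X_i+1&\text{if }i\in G,\\ 2^{-v[i]}X_i&\text{otherwise.}\end{cases}$$
The output is $X_1+\dots+X_d$.

On input $\pi^R$, the constant added to $X_i$ by the $j$-th action of $\pi$ is afterwards multiplied by $2^{-S_{j-1}[i]}$. The initial value of $X_i$ is multiplied by $2^{-S_n[i]}$. So $\mathcal A(\pi^R)$ is the sum of $2^{-c}$ over all checks $c$ of $\pi$, and
$$2^{-\operatorname{margin}(\pi)}\ \le\ \mathcal A(\pi^R)\ \le\ d\,(|\pi|+1)\,2^{-\operatorname{margin}(\pi)}.\tag{1}$$
As a weighted automaton, $\mathcal A$ has one state per register and one state for the constant $1$. It has one accepting run per check, so it is linearly ambiguous.

The min-plus counterpart $\mathcal A_{\min}$ starts with all registers at $0$ and outputs their minimum. It performs $X_i\leftarrow\min(X_i+v[i],0)$ if $i\in G$, and $X_i\leftarrow X_i+v[i]$ otherwise. The same calculation gives $\mathcal A_{\min}(\pi^R)=\operatorname{margin}(\pi)$.

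**Theorem 8.** *There is $d$ such that zero isolation and min-plus boundedness are undecidable for independent CRAs with $d$ registers. Zero isolation remains undecidable under the promise that the infimum of the values is either $0$ or at least $1$.*

*Proof.* If $\mathcal M$ does not halt, all margins are at most $0$ by Lemma 6. Hence $\mathcal A_{\min}(w)\le0$ for all words $w$, and $\mathcal A(w)\ge1$ by (1).

If $\mathcal M$ halts, take $\pi$ of margin at least $1$, and let $w_N$ be the reverse of $\pi^{(N)}$. Observation 5 gives $\mathcal A_{\min}(w_N)\ge N$. By (1), $\mathcal A(w_N)\le d\,(N|\pi|+1)\,2^{-N}$, which tends to $0$. $\blacksquare$

**Corollary 9.** *It is undecidable whether a one-state automaton is big-O of a linearly ambiguous automaton. This holds even if the second automaton has a fixed number of states and both are substochastic.*

*Proof.* The constant function $1$ is big-O of $\mathcal A$ exactly when zero is isolated for $\mathcal A$. Divide all initial, transition and final weights of both automata by a large integer $C$. This makes them substochastic and multiplies both functions by $C^{-|w|-2}$, which does not change the answer. $\blacksquare$

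### 3.4 Control States

So far, halting corresponds to the absence of a bound. With a finite control we can also count the simulated steps. The bound then plays the same role as the initial value in [1]: it exists exactly when the machine cannot go on forever. We make the following changes.

- The two exits are replaced by one exit without a guard.
- The control checks that the moves are arranged in rounds, as in an honest play.
- A further register counts the rounds that leave a designated location $\ell^*$.

Zero is now isolated exactly when $\mathcal M$ visits $\ell^*$ finitely often. Appendix A gives the details.

**Theorem 10.** *Zero isolation and min-plus boundedness are $\Sigma^0_2$-complete for copyless linear CRAs, for linearly ambiguous automata, and for polynomially ambiguous automata.*

## 4 Boundedness

We now turn to upper bounds over the nonnegative rationals. Fix a polynomially ambiguous automaton $\mathcal A$. We remove all states that lie on no accepting run, and assume that some state remains, since otherwise $\mathcal A$ is identically $0$. Let
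$$g(n)=\max_{|w|\le n}\mathcal A(w).$$

The plan is as follows. A cycle of weight above $1$ makes $g$ exponential. If there is no such cycle, we give each path a *cost*, and show that the weight of a path decays exponentially with its cost. We then show that a word of length $n$ has at most $P(c)\,n^k$ runs of cost $c$. Here $P$ is a polynomial and $k$ can be read off the automaton. Summing over $c$ gives the order of growth.

We write $p\leadsto q$ if there is a possibly empty path from $p$ to $q$. A *component* is a strongly connected component. Polynomial ambiguity is used only through the following well-known fact [16].

**Observation 11.** *If $p$ and $q$ lie in the same component, then every word labels at most one path from $p$ to $q$.*

Otherwise some word $v$ labels two cycles at $p$. Then $v^j$ labels at least $2^j$ such cycles, and these extend to accepting runs on a word of length $O(j)$.

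From here until Theorem 15, we assume that every cycle has weight at most $1$.

**Definition 12 (Costs and Pumps).** A transition is *critical* if it lies on a cycle of weight $1$. The *cost* of a path is its number of non-critical transitions, counted with multiplicity.

A *pump* is a pair $(p,q)$ of distinct states for which a single word labels a cycle of weight $1$ at $p$, a path from $p$ to $q$, and a cycle of weight $1$ at $q$.

For $p\leadsto q$, let $k(p,q)$ be the largest $k\ge0$ for which there are pumps $(p_1,q_1),\dots,(p_k,q_k)$ with $p\leadsto p_1$, with $q_i\leadsto p_{i+1}$ for $i<k$, and with $q_k\leadsto q$. Let $k(\mathcal A)$ be the maximum of all $k(p,q)$.

If $v$ witnesses a pump $(p,q)$, then $vv$ labels two paths from $p$ to $q$. So $p$ and $q$ lie in different components, and $k(\mathcal A)<|Q|$. Chains of pumps can be concatenated, which gives
$$\sum_{i=1}^t k(s_i,s_i')\le k(p,q)\quad\text{whenever}\quad p\leadsto s_1\leadsto s_1'\leadsto\dots\leadsto s_t\leadsto s_t'\leadsto q.\tag{2}$$

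The next lemma collects standard facts about critical graphs from max-plus algebra.

**Lemma 13.** *A cycle has weight $1$ if and only if it has cost $0$. Moreover, there are $K>0$ and $0<\mu<1$ such that every path of cost $c$ has weight at most $K\mu^c$.*

*Proof.* A cycle of weight $1$ has cost $0$ by definition. Conversely, consider a cycle of cost $0$ and weight $\omega$. Each of its transitions has a return path of reciprocal weight. Taken in reverse order, these return paths form a closed path of weight $1/\omega$. Both $\omega$ and $1/\omega$ are at most $1$, so $\omega=1$.

There are finitely many simple cycles, so those of positive cost have weight at most some $\lambda\in(0,1)$. Let $K_0$ bound the weights of all paths with fewer than $|Q|$ transitions. A path of cost $c$ decomposes into one such short path and a collection of simple cycles. At least $c/|Q|-1$ of these cycles have positive cost. Its weight is therefore at most $K_0\lambda^{c/|Q|-1}$. $\blacksquare$

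Let $R(p,w,q,c)$ be the number of paths from $p$ to $q$ on $w$ that have cost at most $c$.

**Lemma 14.** *There is a polynomial $P$ such that $R(p,w,q,c)\le P(c)\,|w|^{k(p,q)}$ for all $p\leadsto q$, all nonempty words $w$, and all $c\in\mathbb N$.*

*Proof sketch.* By Observation 11, a path is determined by what it does where it changes component. We use induction over a factorization forest of $w$. Consider a long product of factors that all act in the same idempotent way. A path of cost $c$ meets a state with a cycle of cost $0$ at least once every $O(c)$ factors. A change of component therefore happens either within $O(c)$ factors of an end of the word, or between the two states of a pump. Only in the second case can its position range over the whole word. The full proof is in Appendix B. $\blacksquare$

**Theorem 15.** *Let $\mathcal A$ be a nonempty polynomially ambiguous automaton in which every state lies on an accepting run.*

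1. *If some cycle has weight above $1$, then $g(n)=2^{\Theta(n)}$.*
2. *Otherwise $g(n)=\Theta(n^{k(\mathcal A)})$.*

*In particular, $\mathcal A$ is bounded if and only if it has no cycle of weight above $1$ and no pump. One can determine in polynomial time which case holds, and compute $k(\mathcal A)$ in the second.*

*Proof.* In the first case, iterating the cycle gives the lower bound. An exponential upper bound holds for every weighted automaton.

In the second case put $k=k(\mathcal A)$. By Lemmas 13 and 14 there is a constant $C$ such that, for all nonempty $w$,
$$\mathcal A(w)\ \le\ C\,|w|^k\sum_{c\ge0}P(c)\,\mu^c .$$
The series converges, so $g(n)=O(n^k)$.

For the lower bound, take a chain of $k$ pumps, witnessed by words $v_1,\dots,v_k$. Choose paths, with labels $w_0,\dots,w_k$, that connect an initial state through the chain to a final state. Consider the word $w_0v_1^jw_1\cdots v_k^jw_k$. For each $i$, a run may pass from $p_i$ to $q_i$ in any of the $j$ copies of $v_i$, and use the cycles of weight $1$ in the other copies. This gives $j^k$ distinct accepting runs. They all have the same positive value, which does not depend on $j$. Hence $g(n)=\Omega(n^k)$.

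For the algorithm, use dynamic programming to compute the largest weight of a path with at most $|Q|$ transitions between any two states. These numbers have polynomial size. They show whether some simple cycle, and hence whether any cycle, has weight above $1$. If none does, a transition is critical exactly when its weight times the largest weight of a return path equals $1$.

By Lemma 13, distinct states $p,q$ form a pump exactly when $(p,q,q)$ is reachable from $(p,p,q)$ in the product of three copies of $\mathcal A$, where the first and third copies use only critical transitions. Finally, $k(\mathcal A)$ is the largest number of vertices on a path in the acyclic graph whose vertices are the pumps, with an edge from $(p,q)$ to $(p',q')$ when $q\leadsto p'$. $\blacksquare$

This yields a counterpart to Corollary 9 with the two sides exchanged.

**Corollary 16.** *It is decidable in polynomial time whether a polynomially ambiguous automaton $\mathcal A$ is big-O of an unambiguous automaton $\mathcal B$.*

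*Proof.* Invert all nonzero weights of $\mathcal B$, and let $\mathcal C$ be the product of the result with $\mathcal A$. Then $\mathcal C$ is polynomially ambiguous. Its value is $\mathcal A(w)/\mathcal B(w)$ if $\mathcal B(w)>0$, and $0$ otherwise. So $\mathcal A$ is big-O of $\mathcal B$ exactly when $\mathcal C$ is bounded and $\mathcal A(w)>0$ always implies $\mathcal B(w)>0$.

Theorem 15 decides the first condition. The second says that $\mathcal A$ and $\mathcal C$ have equally many accepting runs on every word. This is an equivalence test for automata over the field $\mathbb Q$, which takes polynomial time [15]. $\blacksquare$

## A Proofs of Section 3

**Theorem 10.** *Zero isolation and min-plus boundedness are $\Sigma^0_2$-complete for copyless linear CRAs, for linearly ambiguous automata, and for polynomially ambiguous automata.*

*Proof.* Both problems ask for a rational constant such that all words satisfy a decidable condition, so they are in $\Sigma^0_2$.

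For hardness, take a machine $\mathcal M$ and a location $\ell^*$. Replace the exits of $\mathcal V$ by the single action $\mathsf{exit}=(\mathbf 1,\emptyset)$, and define $\mathcal A$ and $\mathcal A_{\min}$ as in Section 3.3. Observation 5 and inequality (1) still hold.

Call a sequence of actions *tidy* if it has the form
$$\alpha\ \ \mathsf{start}^+\ \ \beta_1\,m_1^+\ \ \beta_2\,m_2^+\ \cdots\ \beta_T\,m_T^+\ \ \mathsf{exit}^*\qquad(T\ge0),$$
where, for some rules $r_1,\dots,r_T$:

- $\alpha$ consists of $\mathsf{drain}$, $\mathsf{grow}$, $\mathsf{open}$ and $\mathsf{edit}'$ moves;
- for odd $t$, the word $\beta_t$ consists of $\mathsf{edit}$ moves and $m_t=\mathsf{up}_{r_t}$;
- for even $t$, the word $\beta_t$ consists of $\mathsf{edit}'$ moves and $m_t=\mathsf{down}_{r_t}$.

For tidy $\pi$, let $\operatorname{vis}(\pi)$ be the number of $t$ such that $r_t$ is a rule at location $\ell^*$. For all other $\pi$, let $\operatorname{vis}(\pi)=0$. Define
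$$\mathcal B(\pi^R)=\mathcal A(\pi^R)+2^{-\operatorname{vis}(\pi)},\qquad \mathcal B_{\min}(\pi^R)=\min\bigl(\operatorname{margin}(\pi),\operatorname{vis}(\pi)\bigr).$$

Both functions are computed by copyless linear CRAs. The reversed tidy sequences form a regular language, which the control recognizes. The control also remembers the previous letter. One new register starts at $1$ and is halved whenever a maximal block of equal letters $\mathsf{up}_r$ or $\mathsf{down}_r$ begins, for a rule $r$ at $\ell^*$. A second new register holds the constant $1$. The output includes the first register if the sequence is tidy, and the second otherwise. The min-plus construction is analogous. In terms of weighted automata, this adds one accepting run per word, so the ambiguity stays linear.

We show that $\mathcal M$ visits $\ell^*$ finitely often if and only if zero is isolated for $\mathcal B$, and also if and only if $\mathcal B_{\min}$ is bounded.

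$\Rightarrow$: *Suppose that there are $V<\infty$ visits.* Let $\pi$ be tidy with margin at least $1$. Its moves form a play, and the unit does not change after $\alpha$. By the guard of $\mathsf{start}$, the record $z'$ describes $\gamma_0$ when that move is made.

Assume inductively that the record checked last describes $\gamma_{t-1}$. The word $\beta_t$ edits only the other record, and $m_t$ changes only $s$. By the guard of $m_t$ and Lemma 2, the rule $r_t$ applies to $\gamma_{t-1}$ and the edited record describes $\gamma_t$. Hence $r_1,\dots,r_T$ are the first $T$ rules of the run, and $\operatorname{vis}(\pi)\le V$.

Thus every sequence $\pi$, tidy or not, has $\operatorname{margin}(\pi)\le0$ or $\operatorname{vis}(\pi)\le V$. It follows that $\mathcal B(w)\ge2^{-V}$ and $\mathcal B_{\min}(w)\le V$ for all $w$.

$\Leftarrow$: *Suppose that there are infinitely many visits.* Given $k$, take a prefix of the run that uses rules at $\ell^*$ at least $k$ times. Its honest play, followed by enough exits, is a tidy sequence $\pi$ with margin at least $1$ and $\operatorname{vis}(\pi)\ge k$.

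Each $\pi^{(N)}$ is tidy and has the same value of $\operatorname{vis}$. By Observation 5 and (1), for large $N$ its reverse $w$ satisfies $\mathcal B(w)\le2^{1-k}$ and $\mathcal B_{\min}(w)\ge k$. Since $k$ was arbitrary, zero is not isolated for $\mathcal B$, and $\mathcal B_{\min}$ is unbounded. $\blacksquare$

## B Proofs of Section 4

For a nonempty word $w$, let $\varphi(w)$ be a pair of binary relations on $Q$. The first contains $(p,q)$ if $w$ labels a path from $p$ to $q$. The second contains $(p,q)$ if $w$ labels such a path of cost $0$. Under componentwise composition, $\varphi$ is a morphism into a finite semigroup.

Letters have *height* $0$. A word has height at most $h+1$ if one of the following holds:

- it has height at most $h$;
- it is a product of two words of height at most $h$;
- it is a product of any number of words of height at most $h$, all with the same idempotent image under $\varphi$.

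Simon's factorization forest theorem [14] states that, for every morphism into a finite semigroup, there is $H$ such that all nonempty words have height at most $H$.

**Lemma 14.** *There is a polynomial $P$ such that $R(p,w,q,c)\le P(c)\,|w|^{k(p,q)}$ for all $p\leadsto q$, all nonempty words $w$, and all $c\in\mathbb N$.*

*Proof.* By induction on $h$, we construct polynomials $P_h$ with $P_h(c)\ge1$ for which the bound holds on words of height at most $h$. Then $P=P_H$ proves the lemma. We can take $P_0=1$. Assume that $P_h$ is given.

Call a subpath *moving* if its end states lie in different components. Suppose that a path from $p$ to $q$ on a given word is cut into consecutive pieces. Fewer than $|Q|$ pieces are moving, because a path never returns to a component it has left. The moving pieces and their positions determine the whole path: each remaining stretch joins two known states of one component, and Observation 11 applies. There are at most $|Q|^{2|Q|}$ possible lists of end states for the moving pieces.

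*Short products.* Let $v$ be a product of at most $L$ words of height at most $h$. We claim that
$$R(p,v,q,c)\le D(L,c)\,|v|^{k(p,q)},\qquad\text{where }D(L,c)=\bigl((L+1)\,|Q|^2\,P_h(c)\bigr)^{|Q|}.\tag{3}$$
Cut the path at the borders of the factors. There are at most $(L+1)^{|Q|}$ choices for the set of factors on which it is moving, and at most $|Q|^{2|Q|}$ choices for their end states. Fix a choice that is realized by some path. By induction, a moving piece from $s$ to $s'$ can be chosen in at most $P_h(c)\,|v|^{k(s,s')}$ ways. By (2), these exponents sum to at most $k(p,q)$. This proves (3).

*Idempotent products.* Let $w=w_1\cdots w_m$, where all $w_i$ have height at most $h$ and the same idempotent image $e$. Every nonempty product of consecutive factors then has image $e$. Call a state $s$ *stable* if $(s,s)$ belongs to the second relation of $e$. By Lemma 13, every such product labels a cycle of weight $1$ at every stable state.

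Consider a path from $p$ to $q$ on $w$ of cost at most $c$. Let $s_i$ be its state after $w_1\cdots w_i$. Among any $(c+1)|Q|$ consecutive factors there are $|Q|$ consecutive ones on which the path has cost $0$. Two of the $|Q|+1$ states at their borders coincide, and that state is stable.

Cut the path at every $i$ with $0<i<m$ for which $s_i$ is stable. By the previous paragraph, each piece spans at most
$$L=(c+1)|Q|+1$$
factors. We now count the possibilities for a moving piece with given end states $s,s'$, including its position. Put $\kappa=k(s,s')$, and recall that $\kappa<|Q|$.

- Suppose that $s$ or $s'$ is not stable. Then the piece is the first or the last one, so it has at most $2L$ possible positions. By (3), there are at most $2L\cdot D(L,c)\,|w|^\kappa$ possibilities.

- Suppose that both are stable. If such a piece exists, its label witnesses that $(s,s')$ is a pump, so $\kappa\ge1$. Let $v$ range over all occurrences in $w$ of products of at most $L$ consecutive factors. Each factor lies in at most $L^2$ of these, so $\sum_v|v|\le L^2|w|$. By (3), and since $\kappa\ge1$, the number of possibilities is at most
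$$D(L,c)\sum_v|v|^\kappa\ \le\ D(L,c)\Bigl(\sum_v|v|\Bigr)^{\kappa}\ \le\ D(L,c)\,L^{2|Q|}\,|w|^\kappa .$$

In both cases the count is at most $2L^{2|Q|}D(L,c)\,|w|^\kappa$. Multiply over the moving pieces using (2), and sum over the lists of end states. This gives $R(p,w,q,c)\le P_{h+1}(c)\,|w|^{k(p,q)}$ for
$$P_{h+1}(c)=\bigl(2\,|Q|^2\,L^{2|Q|}\,D(L,c)\bigr)^{|Q|}.$$
As $L$ is linear in $c$, this is a polynomial in $c$. Finally, $P_{h+1}(c)\ge D(2,c)$. So by (3) the bound also holds for products of one or two words of height at most $h$, which completes the induction. $\blacksquare$
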